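\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\slr}{\mathsf{SLR}}
\newcommand{\betas}{\beta^\ast}
\newcommand{\betahat}{\widehat{\beta}}
\newcommand{\cmin}{c_{\min}}

\title{Sparse PCA from Sparse Linear Regression:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bresler, Park and Persu proved that a black-box solver for Sparse Linear Regression (SLR) yields algorithms for testing and support recovery in Sparse Principal Component Analysis (SPCA). Their proof treats the two hypotheses by different arguments and imports two uniform estimates for Gaussian processes. We give a short proof that imports neither. One application of Pythagoras' theorem controls the test statistic under both hypotheses, and every probability estimate is a $\chi^2$ tail bound followed by a union bound over a finite set. This includes the restricted eigenvalue of the design, which we bound from scratch. The algorithms, the assumption on the solver and the rates are unchanged, and the argument covers all signal strengths.
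\end{abstract}

\section{Introduction}

Sparse principal component analysis looks for a direction of high variance that involves few variables. In the \emph{single spiked covariance model} \cite{Joh01}, the data are $n$ independent draws from $\NN(0,I_d+\theta uu^\top)$, where $\theta>0$ and $u$ is a unit vector with at most $k$ nonzero entries. One wants to detect the spike and to find its support.

Bresler, Park and Persu \cite{BPP18} reduced both tasks to sparse linear regression. Their algorithm regresses each variable on the others and flags it if the residual sum of squares drops by enough. Their main result is that this works at $\theta^2\gtrsim k^2\log d/n$ for every solver with a Lasso-type bound on its prediction error.

The original proof has three parts. Under the null, the statistic is compared with a maximum of $\chi^2$ variables. Under the alternative, it is expanded into four terms, two of which are handled by a uniform bound on noise correlations from \cite{RWY11}. Finally, the guarantee of the solver depends on the restricted eigenvalue of the design. This is bounded by a theorem of \cite{RWY10}, which rests on Gordon's comparison inequality, Gaussian concentration and peeling.

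\subsection{Our contributions}

We prove both main theorems of \cite{BPP18} using nothing beyond basic facts about Gaussian vectors and the moment generating function of the $\chi^2$ distribution.

\begin{itemize}
\item \emph{One argument for both hypotheses.} We project onto the columns that the solver selected, and the statistic becomes a difference of two squares. The noise estimate needed for the null then also serves for the alternative. The four-term expansion and the lemmas of \cite{RWY11} are no longer needed.

\item \emph{A direct bound on the restricted eigenvalue.} We project out the spike, and check that what remains preserves the lengths of the averages of $128k$ signed basis vectors. There are finitely many such averages, and Maurey's sampling argument passes from them to the whole cone. This replaces \cite{RWY10} and needs no net or comparison inequality.

\item \emph{The full range of parameters.} The original proof assumes $\theta\le1$, and its false alarm bound has the announced form only when $\log(d/k)\gtrsim\log d$. Neither restriction appears in the printed theorems, and we show that those statements fail without them. Our theorems contain the original ones under these restrictions, and give the appropriate versions for all $\theta$ and $k$.
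\end{itemize}

\section{Preliminaries}

Throughout, $d\ge3$, $1\le k\le d$, logarithms are natural, and $\|\cdot\|$ is the Euclidean norm. The rows of $\bX\in\Real^{n\times d}$ are the samples, $\bX_i$ is its $i$th column, and $\bX_{-i}$ is the matrix of the other columns.

\subsection{Problem formulation for SPCA}

\textbf{Hypothesis testing}
A test $\psi(\bX)\in\{0,1\}$ must decide between
\[
H_0:X\sim\NN(0,I_d)\qquad\text{and}\qquad H_1:X\sim\NN(0,I_d+\theta uu^\top).
\]
Let $S$ be the support of $u$. We regard $H_0$ as the case $u=0$, $S=\varnothing$. Under $H_1$ we assume, as in \cite{BPP18}, that for some $\cmin>0$:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} there is an $i$ with $\cmin^2/k\le u_i^2\le1-\cmin^2/k$.
\end{enumerate}

\noindent\textbf{Support recovery}
Here the task is to output $S$ exactly, and we assume in addition:
\begin{enumerate}[label=(C\arabic*),start=2]
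\item\label{C2} $|u_i|\ge\cmin/\sqrt k$ for every $i\in S$.
\end{enumerate}

\subsection{Background on SLR}

A solver $\slr(y,\X,k)$ receives a design $\X\in\Real^{n\times p}$ and a response $y=\X\betas+w$, where $\betas$ is $k$-sparse and $w\sim\NN(0,\sigma^2I_n)$.

\begin{definition}[Restricted eigenvalue]
The constant $\gamma(\X)$ is the largest $\gamma\ge0$ such that $\|\X v\|^2\ge\gamma n\|v\|^2$ whenever $\|v_{T^c}\|_1\le3\|v_T\|_1$ for some set $T$ of at most $k$ coordinates.
\end{definition}

By Cauchy--Schwarz, every such $v$ satisfies
\begin{equation}\label{eq:cone}
\|v\|_1\le4\sqrt k\,\|v\|.
\end{equation}

\begin{condition}[Black-box condition]\label{cond:box}
The output $\betahat$ of $\slr(y,\X,k)$ is $k$-sparse. There are constants $c,c',c''>0$ such that, for each fixed $\X$ and $k$-sparse $\betas$,\footnote{In \cite{BPP18} the denominator is $\gamma(\X)^2$. A solver that meets their condition meets this one.}
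\[
\|\X\betahat-\X\betas\|^2\le\frac{c\,\sigma^2k\log p}{\min\{\gamma(\X),1\}^2}
\qquad\text{with probability at least }1-c'e^{-c''k\log p}.
\]
\end{condition}

We use this with $p=d-1$. Since $\frac12\log d\le\log(d-1)\le\log d$, we halve $c''$ once and write $d$ for $p$ from now on.

\section{Algorithms and main results}

We set up the regressions, record the identity on which the proof rests, and then state the algorithms and their guarantees.

\subsection{The linear model}\label{sec:model}

For each $i$ we can write
\begin{equation}\label{eq:model}
\bX_i=f_i+w_i,\qquad f_i=\bX_{-i}\betas_i,\qquad w_i\sim\NN(0,\sigma_i^2I_n)\text{ independent of }\bX_{-i}.
\end{equation}
Here $\betas_i$ is $k$-sparse and $\sigma_i\ge1$. Moreover $f_i\sim\NN(0,\rho_i\sigma_i^2I_n)$, where the signal-to-noise ratio is
\begin{equation}\label{eq:rho}
\rho_i=\frac{\theta^2}{1+\theta}\,u_i^2(1-u_i^2).
\end{equation}
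If $i\notin S$, then $f_i=0$ and $\sigma_i=1$. Appendix~\ref{app:calc} verifies these facts.

\subsection{The test statistic}

Let $\betahat_i=\slr(\bX_i,\bX_{-i},k)$, and let $h_i=\bX_{-i}\betahat_i$ be the fitted vector. The statistic of \cite{BPP18} is
\[
Q_i=\tfrac1n\|\bX_i\|^2-\tfrac1n\|\bX_i-h_i\|^2 .
\]
For a $k$-element set $T\subseteq[d]$, let $P_{i,T}$ be the orthogonal projection onto the span of the columns $\bX_j$, $j\in T\setminus\{i\}$. Put
\[
R_i=\max_{|T|=k}\|P_{i,T}w_i\|.
\]
Choose $T$ containing the support of $\betahat_i$ and write $P=P_{i,T}$. Then $Ph_i=h_i$, so $\bX_i$ and $\bX_i-h_i$ have the same component orthogonal to the range of $P$. By Pythagoras,
\begin{equation}\label{eq:pyth}
nQ_i=\|P\bX_i\|^2-\|P\bX_i-h_i\|^2,\qquad\text{and}\qquad\|Pw_i\|\le R_i .
\end{equation}
Off the support, the first square is at most $R_i^2$. On the support, both $P\bX_i$ and $h_i$ are close to the long vector $f_i$, so the first square is large and the second is small.

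\subsection{Algorithms}

Both algorithms use the threshold $13k\ell/n$, where
\begin{equation}\label{eq:ell}
\max\{1,\log(d/k)\}\le\ell\le\log d .
\end{equation}
The algorithms of \cite{BPP18} take $\ell=\log(d/k)$, and are analyzed there for $d/k\ge e$.

\medskip
\noindent\textbf{Algorithm 1 (testing).} Compute $Q_1,\dots,Q_d$. Output $\psi=1$ if some $Q_i>13k\ell/n$, and $\psi=0$ otherwise.

\smallskip
\noindent\textbf{Algorithm 2 (support recovery).} Compute $Q_1,\dots,Q_d$. Output $\widehat S=\{i:Q_i>13k\ell/n\}$.

\medskip
The constants $c_1,\dots,c_4>0$ below depend only on $c,c',c''$. The proofs are in Appendix~\ref{app:proofs}.

\begin{theorem}[Hypothesis test]\label{thm:test}
Let $\slr$ satisfy Condition~\ref{cond:box} and take time $T_{\slr}$ per call. Assume \ref{C1}, \eqref{eq:ell} and
\begin{equation}\label{eq:signal}
\frac{\theta^2}{1+\theta}\ge\frac{c_1}{\cmin^2}\,\frac{k^2\log d}{n},\qquad n\ge c_2k\log d .
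\end{equation}
Then Algorithm 1 runs in time $O(dT_{\slr}+d^2n)$, and
\[
\bP_{H_0}(\psi=1)\le e^{-k\ell},\qquad\bP_{H_1}(\psi=0)\le c_3e^{-c_4k\log d}.
\]
\end{theorem}

\begin{theorem}[Support recovery]\label{thm:supp}
Assume also \ref{C2}. Then Algorithm 2 runs in time $O(dT_{\slr}+d^2n)$, and
\[
\bP_{H_1}(\widehat S\ne S)\le e^{-k\ell}+c_3e^{-c_4k\log d}.
\]
\end{theorem}

\subsection{Comments}\label{sec:comments}

\textbf{Signal strength}
Theorems 3.1 and 3.2 of \cite{BPP18} have $\theta^2$ on the left of \eqref{eq:signal}, and a footnote to their proof assumes $\theta\le1$. In that range $\theta^2/(1+\theta)\ge\theta^2/2$, so their hypothesis, with $2c_1$ for $c_1$, implies ours. For unbounded $\theta$ the condition on $\theta^2$ is not sufficient, whichever solver is used (Appendix~\ref{app:nec}).

\medskip\noindent\textbf{Error probability}
The printed theorems bound all errors by $c_3e^{-c_4k\log d}$. For their choice $\ell=\log(d/k)$, our term $e^{-k\ell}=(k/d)^k$ is exactly the bound in their lemma for the null hypothesis. It has the printed form when $k\le d^{1-\varepsilon}$ for a fixed $\varepsilon>0$. When $\log(d/k)=o(\log d)$, the printed bound is false for that threshold (Appendix~\ref{app:nec}). The choice $\ell=\log d$ gives the printed bound for every $k\le d$.

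\section{Previous work}

We know of no proof of these theorems other than the original one. Our tools are known individually, and we list their origins here. The contribution lies in the way they are combined.

\medskip\noindent\textbf{Regression based approaches}
The reduction, the statistic and the model \eqref{eq:model} are from \cite{BPP18}. Regressing each variable on the rest was used earlier for graphical models \cite{MB06}. Later reductions between SPCA and SLR have other aims. Those of \cite{BDT24,KKMR24} start from a negative spike and give evidence that SLR is hard, and that of \cite{MMM23} gives lower bounds for sketching. In \cite{BDT24} the length of the fitted vector is bounded below by the triangle inequality, as it is in Lemma~\ref{lem:h1}.

\medskip\noindent\textbf{Projected noise}
Maximizing projected noise over supports is the standard way to analyze sparse least squares; see \cite[Theorem 2.6]{Rig15}. It is also how \cite{BPP18} treat the null, and Lemma~\ref{lem:noise} is their estimate made uniform in $i$. We observe that, through \eqref{eq:pyth}, it suffices for the alternative too.

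\medskip\noindent\textbf{Restricted eigenvalues}
The conclusion of Lemma~\ref{lem:re} is known in the setting of \cite{BPP18}, by \cite{RWY10}. The sampling step, and the count of its possible outcomes, are Maurey's empirical method \cite{Pis81}. Its use for restricted eigenvalues is due to Rudelson and Zhou \cite{RZ13}, and the quadratic computation we use is that of Oliveira's transfer principle \cite{Oli13}; see also \cite[Lemma 2.7]{LM17}. Those results start from a bound for \emph{all} sparse vectors, which needs its own uniform argument, such as the nets of \cite{BDDW08}. We skip that stage, since the bound is only ever applied to the finitely many vectors that the sampling can produce. Treating the large eigendirections of a covariance matrix separately is also a familiar device; see \cite{KKMR24}.

\section{Conclusion}

The reduction of \cite{BPP18} needs three facts about a coordinate in the support: the signal is long, the fit is close to it, and the noise has a short projection onto any $k$ columns. The third fact alone handles all other coordinates. Sparsity of the solver's output enters only through \eqref{eq:pyth}. It would be interesting to have an equally short analysis for non-Gaussian data, where the noise in \eqref{eq:model} is uncorrelated with the design but need not be independent of it.

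\appendix
\section*{Appendix}

Sections~\ref{app:prelim} and~\ref{app:proofs} together contain the whole proof. Section~\ref{app:nec} gives the two counterexamples mentioned in Section~\ref{sec:comments} and is not used in the proof.

\section{Deferred calculations}\label{app:prelim}

If $Z\sim\chi^2_r$, then $\E e^{\lambda Z}=(1-2\lambda)^{-r/2}$ for $\lambda<1/2$. Markov's inequality with $\lambda=3/8$ gives
\begin{equation}\label{eq:upper}
\bP(Z>x)\le2^re^{-3x/8}.
\end{equation}
With $\lambda=-1/2$ it gives $\bP(Z<r/2)\le2^{-r/2}e^{r/4}$. Adding \eqref{eq:upper} at $x=2r$,
\begin{equation}\label{eq:two}
\bP\big(Z\notin[r/2,\,2r]\big)\le2e^{-r/20}.
\end{equation}

\subsection{Calculations for the linear model}\label{app:calc}

Let $X\sim\NN(0,\Sigma)$ be one sample, where $\Sigma=I+\theta uu^\top$, and let $\Omega=\Sigma^{-1}=I-\frac{\theta}{1+\theta}uu^\top$. Set $\sigma_i^2=1/\Omega_{ii}\ge1$ and $W=\sigma_i^2(\Omega X)_i$. Then $W$ has variance $\sigma_i^2$. It is uncorrelated with every $X_j$, $j\ne i$, and hence independent of these variables. The remainder
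\[
X_i-W=\sigma_i^2\,\frac{\theta u_i}{1+\theta}\sum_{j\ne i}u_jX_j
\]
has $k$-sparse coefficients and variance $\Sigma_{ii}-\sigma_i^2$. Its ratio to $\sigma_i^2$ is
\[
\Sigma_{ii}\Omega_{ii}-1=(1+\theta u_i^2)\Big(1-\frac{\theta u_i^2}{1+\theta}\Big)-1=\rho_i .
\]
Applying this to each row gives the claims of Section~\ref{sec:model}.

\subsection{Properties of the design matrix}

\begin{lemma}\label{lem:re}
If $n\ge6000k\log d$, then with probability at least $1-2d^{-k}$ we have $\gamma(\bX_{-i})\ge1/8$ for all $i$.
\end{lemma}

\begin{proof}
Write $\bX=G_0+\sqrt\theta\,gu^\top$, where $G_0\in\Real^{n\times d}$ and $g\in\Real^n$ are independent and standard Gaussian. Let $N=n-1$, and let the rows of $U\in\Real^{N\times n}$ be an orthonormal basis of $g^\perp$, chosen as a function of $g$. Then $G=U\bX=UG_0$ is a standard Gaussian matrix, and $\|\bX v\|\ge\|Gv\|$ for all $v$.

Let $m=128k$, and let $\mathcal Z$ be the set of averages of $m$ vectors from $\{\pm e_1,\dots,\pm e_d\}$, with repetition allowed. It contains every $\pm e_j$ and has at most $(2d)^m\le d^{256k}$ elements. By \eqref{eq:two}, outside an event of probability $2d^{256k}e^{-N/20}\le2d^{-k}$,
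\begin{equation}\label{eq:finite}
\tfrac N2\|z\|^2\le\|Gz\|^2\le2N\|z\|^2\qquad\text{for all }z\in\mathcal Z .
\end{equation}

Fix such a $G$ and a nonzero $v\in\Real^d$ satisfying \eqref{eq:cone}. Scale $v$ so that $\|v\|_1=1$; then $\|v\|^2\ge1/(16k)$. Let $\xi$ equal $\operatorname{sign}(v_j)e_j$ with probability $|v_j|$, and let $z\in\mathcal Z$ be the average of $m$ independent copies of $\xi$. Then $\E z=\E\xi=v$. By Jensen's inequality and \eqref{eq:finite},
\[
\frac N2\|v\|^2\le\frac N2\,\E\|z\|^2\le\E\|Gz\|^2
=\|Gv\|^2+\frac{\E\|G\xi\|^2-\|Gv\|^2}{m}
\le\|Gv\|^2+\frac{2N}{m}.
\]
Since $2/m=1/(64k)\le\|v\|^2/4$, we get $\|\bX v\|^2\ge\frac N4\|v\|^2\ge\frac n8\|v\|^2$. Vectors with $v_i=0$ give the claim for $\bX_{-i}$.
\end{proof}

\section{Proofs of main theorems}\label{app:proofs}

The following estimate is used under both hypotheses.

\begin{lemma}\label{lem:noise}
Let $\ell$ satisfy \eqref{eq:ell}. With probability at least $1-e^{-k\ell}$, we have $R_i^2\le13\sigma_i^2k\ell$ for all $i$.
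\end{lemma}

\begin{proof}
Given $\bX_{-i}$, the variable $\|P_{i,T}w_i\|^2/\sigma_i^2$ is $\chi^2$ with at most $k$ degrees of freedom. By \eqref{eq:upper}, it exceeds $13k\ell$ with probability at most $2^ke^{-39k\ell/8}\le e^{-4k\ell}$. There are at most $e^{3k\ell}$ pairs $(i,T)$, because $d=k\cdot(d/k)\le e^{k-1}e^\ell\le e^{k\ell}$ and $\binom dk\le(ed/k)^k\le e^{2k\ell}$.
\end{proof}

\subsection{Analysis of $Q_i$ under $H_1$}

Set $A=\max\{13,64c\}$ and
\[
c_1=144A,\qquad c_2=6000,\qquad c_3=4+2c'/c'',\qquad c_4=\min\{1,c''/2\}.
\]

\begin{lemma}\label{lem:h1}
Let $n\ge c_2k\log d$. With probability at least $1-c_3e^{-c_4k\log d}$, every $i$ with $\rho_i\ge72Ak\log d/n$ satisfies $nQ_i>13k\log d$.
\end{lemma}

\begin{proof}
There are at most $k$ such $i$, as they lie in $S$. Put $\Delta_i^2=A\sigma_i^2k\log d$. The following bounds hold for all of them, with the stated exceptions.
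\begin{itemize}
\item $R_i\le\Delta_i$, except with probability $d^{-k}$. This is Lemma~\ref{lem:noise} with $\ell=\log d$.
\item $\|h_i-f_i\|\le\Delta_i$, except with probability $2d^{-k}+c'kd^{-c''k}$. This is Lemma~\ref{lem:re} together with Condition~\ref{cond:box}, applied conditionally on $\bX_{-i}$.
\item $\|f_i\|^2\ge n\rho_i\sigma_i^2/2\ge(6\Delta_i)^2$, except with probability $2ke^{-n/20}\le d^{-k}$. This is \eqref{eq:two}.
\end{itemize}
Since $k\le k\log d\le(2/c'')d^{c''k/2}$, the exceptions total at most $c_3e^{-c_4k\log d}$. Outside them, with $P$ as in \eqref{eq:pyth},
\[
\|P\bX_i-h_i\|=\|P(f_i-h_i)+Pw_i\|\le2\Delta_i,\qquad
\|P\bX_i\|\ge\|h_i\|-2\Delta_i\ge\|f_i\|-3\Delta_i\ge3\Delta_i .
\]
So \eqref{eq:pyth} gives $nQ_i\ge9\Delta_i^2-4\Delta_i^2>13k\log d$.
\end{proof}

\subsection{Analysis of $Q_i$ under $H_0$ and off the support}

\begin{lemma}\label{lem:h0}
Under either hypothesis, with probability at least $1-e^{-k\ell}$, every $i\notin S$ satisfies $nQ_i\le13k\ell$.
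\end{lemma}

\begin{proof}
For these $i$ we have $\bX_i=w_i$ and $\sigma_i=1$. So $nQ_i\le R_i^2$ by \eqref{eq:pyth}, and Lemma~\ref{lem:noise} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:test}}

\begin{proof}
Lemma~\ref{lem:h0} bounds the error under $H_0$. Under $H_1$, take $i$ as in \ref{C1}. Both $u_i^2$ and $1-u_i^2$ are at least $\cmin^2/k$, and one of them is at least $1/2$. By \eqref{eq:rho} and \eqref{eq:signal},
\[
\rho_i\ge\frac{\theta^2}{1+\theta}\cdot\frac{\cmin^2}{2k}\ge\frac{72Ak\log d}{n}.
\]
As $\ell\le\log d$, Lemma~\ref{lem:h1} bounds the error under $H_1$. Each of the $d$ statistics costs one call to $\slr$ and $O(nd)$ further operations.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:supp}}

\begin{proof}
By \ref{C1}, $S$ has at least two elements. So \ref{C2} gives both $u_i^2\ge\cmin^2/k$ and $1-u_i^2\ge\cmin^2/k$ for every $i\in S$, and the bound on $\rho_i$ above holds throughout $S$. Lemma~\ref{lem:h1} gives $S\subseteq\widehat S$, and Lemma~\ref{lem:h0} gives $\widehat S\subseteq S$. The running time is as before.
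\end{proof}

\section{The two implicit restrictions are needed}\label{app:nec}

In this section $\ell=\log(d/k)$, as in \cite{BPP18}, and $c_1,\dots,c_4$ are arbitrary positive constants.

\paragraph{Large $\theta$}
Let $k\to\infty$ and $d=k^2$, so that $\ell=\log k$. Let $u$ have $k$ entries equal to $k^{-1/2}$, and take $\cmin=1/2$. Set $n=\lfloor c_2k\log d\rfloor+1$ and $\theta=B\sqrt k$, where $B$ is a constant with $B^2>4c_1/c_2$. Then $n>c_2k\log d$ and $\theta^2>c_1k^2\log d/(\cmin^2n)$.

Here $\sigma_i^2\le k/(k-1)$ and $\rho_i\le B/\sqrt k$. By \eqref{eq:two}, $\max_i\|f_i\|^2=O(\sqrt k\log k)=o(k\ell)$ with probability tending to one. By \eqref{eq:upper}, the probability that some $R_i^2$ exceeds $4\sigma_i^2k\ell$ is at most $d(ek)^k2^ke^{-3k\ell/2}$, which tends to zero. Hence \eqref{eq:pyth} gives, with probability tending to one,
\[
nQ_i\le(\|f_i\|+R_i)^2\le(4+o(1))k\ell\qquad\text{for all }i.
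\]
So for every solver with $k$-sparse output, Algorithm 1 misses the spike with probability tending to one.

\paragraph{Large $k$}
Let the solver minimize $\|y-\X\beta\|$ over $k$-sparse $\beta$. By optimality, $\|\X\betahat-\X\betas\|$ is at most twice the norm of the projection of $w$ onto the span of some set of at most $2k$ columns. So this solver satisfies Condition~\ref{cond:box}, by \eqref{eq:upper} and a union bound.

Under $H_0$, with $k<\min\{n,d\}$, the statistic $nQ_1$ is at least the squared norm of the projection of $\bX_1$ onto $k$ fixed other columns, which is a $\chi_k^2$ variable. A standard normal $g$ with density $\varphi$ satisfies $\bP(|g|>t)\ge2\varphi(t+1)\ge e^{-t^2-2}$ for $t\ge0$. Therefore
\[
\bP_{H_0}(\psi=1)\ge\bP(\chi_k^2>13k\ell)\ge\bP(g^2>13\ell)^k\ge e^{-k(13\ell+2)} .
\]
If $d\to\infty$ with $\log(d/k)=o(\log d)$, this eventually exceeds $c_3e^{-c_4k\log d}$, however large $n$ is.

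\end{document}
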